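\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\def\rmlabel{\upshape({\itshape \roman*\,})}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\let\phi=\varphi

\begin{document}

\title{Sparse halves in graphs of large odd-girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bedenknecht, Mota, Reiher, and Schacht asked whether every $n$-vertex graph of odd-girth at least $2k+1$ has $\lfloor n/2\rfloor$ vertices spanning at most $\frac{n^2}{2(2k+1)^2}$ edges, and they proved this for graphs homomorphic to generalised Andr\'asfai graphs. We remove the homomorphism assumption for all sufficiently large $k$ and all $n$. More generally, we show that such a graph has an induced bipartite subgraph missing at most $2n^2/(2k+1)^2$ edges, the balanced blow-ups of $C_{2k+1}$ being the only extremal graphs. It follows that deleting $n^2/(2k+1)^2$ edges suffices to make the graph bipartite, which answers a question of Erd\H os for large $k$.
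\end{abstract}

\maketitle

\section{Introduction}

A graph on $n$ vertices is called \emph{$(\alpha,\beta)$-dense} if any $\lfloor\alpha n\rfloor$ of its vertices span more than $\beta n^2$ edges. The local density problem of Erd\H os, Faudree, Rousseau, and Schelp~\cite{EFRS} asks which pairs $(\alpha,\beta)$ force a triangle. Its best known instance goes back to Erd\H os~\cite{Er76}.

\begin{conjecture}[Erd\H os]\label{conj:erdos}
No triangle-free graph is $(1/2,1/50)$-dense.
\end{conjecture}

A \emph{balanced blow-up} of a graph arises by replacing its vertices by independent sets of equal size and its edges by complete bipartite graphs. Balanced blow-ups of $C_5$ show that $1/50$ cannot be lowered. The conjecture was proved with $1/36$ in place of $1/50$ by Krivelevich~\cite{Kr} and with $27/1024$ by Razborov~\cite{Ra}. It is also known under various degree conditions \cite{Kr,KS,NY,BMRS}. Most recently, Bispo, Mendon\c ca, and Mota~\cite{BMM} verified it for graphs of minimum degree greater than $n/3$.

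\subsection{Graphs of higher odd-girth}
The \emph{odd-girth} of a graph is the length of its shortest odd cycle, and it is infinite for bipartite graphs. For $k\ge2$ and $d\ge1$ the \emph{generalised Andr\'asfai graph} $F^k_d$ has the vertices $1,\dots,(2k-1)(d-1)+2$, with $i$ and $j$ adjacent when $(k-1)(d-1)<|i-j|\le k(d-1)+1$. Every graph homomorphic to~$F^k_d$ has odd-girth at least $2k+1$. The following is the main result of~\cite{BMRS}.

\begin{theorem}[Bedenknecht, Mota, Reiher, and Schacht]\label{thm:BMRS}
For $k\ge2$ and $d\ge1$, no graph homomorphic to $F^k_d$ is $(\frac12,\frac1{2(2k+1)^2})$-dense.
\end{theorem}

Those authors noted that balanced blow-ups of $C_{2k+1}$ make the constant optimal, and they raised the question whether odd-girth at least $2k+1$ alone implies the conclusion. Combined with structure theorems, Theorem~\ref{thm:BMRS} gives a positive answer under minimum degree conditions. For instance, $\delta(G)>4n/(6k-1)$ suffices, because Lu and Wang~\cite{LW} showed that it forces a homomorphism to $F^k_3$. Our first result answers the question for all but finitely many $k$, with no assumption on the degrees, the structure, or the order of the graph.

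\begin{theorem}\label{thm:half}
There is an integer $k_0$ such that for $k\ge k_0$ no graph of odd-girth at least $2k+1$ is $(\frac12,\frac1{2(2k+1)^2})$-dense.
\end{theorem}

\subsection{Induced bipartite subgraphs}
For a graph $G$ and $S\subseteq V(G)$ let $c_G(S)$ be the number of edges with at least one end in $S$. We call $S$ a \emph{transversal} if $G-S$ is bipartite, and we set
\[
 \tau(G)=\min\{c_G(S)\colon S\text{ is a transversal of }G\}\,.
\]
So $\tau(G)$ is the least number of edges missed by an induced bipartite subgraph. An averaging argument of Krivelevich yields $\lfloor n/2\rfloor$ vertices spanning at most $\tau(G)/4$ edges (see Lemma~\ref{lem:average}). Hence Theorem~\ref{thm:half} follows from our main result.

\begin{theorem}\label{thm:main}
There is an integer $k_0$ such that for $k\ge k_0$ every graph $G$ with $n\ge1$ vertices and odd-girth at least $2k+1$ satisfies
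\[
 \tau(G)\le\frac{2n^2}{(2k+1)^2}\,.
\]
Equality holds if and only if $G$ is a balanced blow-up of $C_{2k+1}$.
\end{theorem}

Erd\H os also conjectured that triangle-free graphs can be made bipartite by deleting $n^2/25$ edges, and he asked whether $n^2/(2k+1)^2$ edges suffice when the odd-girth is at least $2k+1$ (see~\cite{Er76,Er92}). Bounds for graphs without short odd cycles, not aimed at the sharp constant, were obtained by Bollob\'as, Erd\H os, Simonovits, and Szemer\'edi~\cite{BESS}, by Gy\H ori, Kostochka, and \L uczak~\cite{GKL}, and by Koml\'os~\cite{Ko} (see also~\cite{FHM}). Theorem~\ref{thm:main} and Lemma~\ref{lem:average} give the exact answer for large $k$.

\begin{corollary}\label{cor:cut}
For $k\ge k_0$ every $n$-vertex graph of odd-girth at least $2k+1$ can be made bipartite by deleting at most $n^2/(2k+1)^2$ edges. Fewer edges suffice unless the graph is a balanced blow-up of $C_{2k+1}$.
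\end{corollary}

We do not compute $k_0$, and our results say nothing about small $k$. In particular, they do not settle Conjecture~\ref{conj:erdos}, and they supersede Theorem~\ref{thm:BMRS} only for $k\ge k_0$. Some restriction on $k$ is necessary in Theorem~\ref{thm:main}, since the Petersen graph has $\tau=9>2\cdot10^2/25$.

We prove Theorem~\ref{thm:main} in Section~\ref{sec:critical}, using the estimates on balls and transversals collected in Section~\ref{sec:balls}. Throughout we write $\ell=2k+1$.

\section{Balls and transversals in graphs of given odd-girth}\label{sec:balls}

We begin with the lemma that reduces Theorem~\ref{thm:half} and Corollary~\ref{cor:cut} to Theorem~\ref{thm:main}. Its first assertion is folklore. The second is Krivelevich's argument~\cite{Kr} in the form given in~\cite[Section~4.2]{Ra}, where it is applied to the neighbourhoods of two adjacent vertices.

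\begin{lemma}\label{lem:average}
Every $n$-vertex graph $G$ can be made bipartite by deleting at most $\tau(G)/2$ edges, and it has $\lfloor n/2\rfloor$ vertices spanning at most $\tau(G)/4$ edges.
\end{lemma}

\begin{proof}
Let $S$ be a transversal with $c_G(S)=\tau(G)$ and let $A_1$, $A_2$ be colour classes of $G-S$. Adding each vertex of $S$ to a random class proves the first assertion.

For the second we may assume $|A_1|,|A_2|<\lfloor n/2\rfloor$. The numbers $p_i=(\lfloor n/2\rfloor-|A_i|)/|S|$ are then positive and $p_1+p_2\le1$. Extend $A_i$ by a random subset of $S$ of size $p_i|S|$. The expected number $E_i$ of edges in the resulting set is at most $p_ie(A_i,S)+p_i^2e(S)$. Thus $p_2E_1+p_1E_2\le p_1p_2\tau(G)$, and
\[
 \min\{E_1,E_2\}\le\frac{p_1p_2}{p_1+p_2}\,\tau(G)\le\frac{\tau(G)}4\,.\qedhere
\]
\end{proof}

Our transversals will mostly consist of layers. If an independent set of size $y$ has all its neighbours in two sets of sizes $x$ and $z$, then it meets at most
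\begin{equation}\label{eq:layer}
 y(x+z)=2\omega^2-2(y-\omega)^2\le2\omega^2\,,\qquad\text{where }\ \omega=\frac{x+2y+z}4\,,
\end{equation}
edges. We refer to $\omega$ as the \emph{width} at the middle layer.

Let $N_j(v)$ be the set of vertices at distance exactly $j$ from $v$, and let $B_r(v)$ be the ball $N_0(v)\cup\dots\cup N_r(v)$. The next lemma is a version of the standard ball growing argument (cf.~\cite{BESS,FHM,LR}).

\begin{lemma}\label{lem:grow}
Let $H$ be a non-empty graph and let $r\ge1$ be an integer.
\begin{enumerate}[label=\rmlabel]
\item\label{it:grow} If $\kappa>0$ and $v\in V(H)$ satisfy $c_H(N_j(v))>\kappa|B_j(v)|$ for $0\le j<r$, then $|B_r(v)|\ge\kappa r^2/81$.
\item\label{it:split} There is a set $Y_0\subseteq V(H)$ with $c_H(Y_0)\le82|V(H)|^2/r^2$ such that every component of $H-Y_0$ lies in a ball of $H$ of radius $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
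For~\ref{it:grow} put $b_i=|B_{3i+1}(v)|$. The case $j=0$ gives $b_0>\kappa$. If $3i+4\le r$, then the edges meeting $N_{3i+3}(v)$ lie within a set of $b_{i+1}-b_i$ vertices, so $(b_{i+1}-b_i)^2>\kappa b_i$. Together with $b_i\ge\kappa$ this implies $\sqrt{b_{i+1}}\ge\sqrt{b_i}+\sqrt\kappa/3$. For $i=\lfloor(r-1)/3\rfloor$ we get $|B_r(v)|\ge b_i\ge\kappa(1+i/3)^2\ge\kappa r^2/81$.

For~\ref{it:split} put $\kappa=82|V(H)|/r^2$. By~\ref{it:grow}, every non-empty induced subgraph $J$ of $H$ has a vertex $v$ and a radius $j<r$ with $c_J(N_j(v))\le\kappa|B_j(v)|$, where distances are taken in~$J$. Starting with $J=H$, we put $N_j(v)$ into $Y_0$, delete $B_j(v)$ from $J$, and repeat until nothing is left. Every component of $H-Y_0$ lies in one of the deleted balls. Every edge meeting~$Y_0$ is counted in the first step that deletes one of its ends, so $c_H(Y_0)\le\kappa|V(H)|$.
\end{proof}

If $G$ has odd-girth at least $2k+1$, then $N_0(v),\dots,N_{k-1}(v)$ are independent, so the parity of the distance from $v$ properly colours $B_{k-1}(v)$. In a blow-up of a long odd cycle, two strands leave a small ball, and cutting either of them destroys all odd cycles. The following lemma finds two such strands in general.

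\begin{lemma}\label{lem:strands}
Let $G$ have odd-girth at least $2k+1$, let $H$ be an induced subgraph of $G$, let $v\in V(G)$, and let $0\le r\le k-4$. With distances taken in $G$, there are disjoint sets $X^+,X^-\subseteq V(H)\cap(B_{k-1}(v)\setminus B_r(v))$ such that the following holds for $X\in\{X^+,X^-\}$ and $X_j=X\cap N_j(v)$.
\begin{enumerate}[label=\rmlabel]
\item\label{it:cut} If $Y\subseteq X_{r+2}\cup\dots\cup X_{k-2}$ meets every path in $G[X]$ from $X_{r+2}$ to $X_{k-1}$, then every $U\subseteq V(G)$ satisfies
\[
 \tau(H-U)\le\tau(H-B_r(v))+c_{G[X]}(Y\setminus U)\,.
\]
\item\label{it:vol} If $b\ge0$ and $\tau(H)-\tau(H-B_r(v))\ge2b^2$, then $c_{G[X]}(X_j)\ge2b^2$ for $r+2\le j\le k-2$. Moreover, for $r\le p\le q\le k-1$ we have
\[
 |B_q(v)\setminus B_p(v)|\ge2b(q-p-2)\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be an optimal transversal of $H-B_r(v)$ and let $\chi$ be a proper colouring of $H-B_r(v)-S$ with colours $\pm1$. On $B_{k-1}(v)$ put $\pi(x)=(-1)^{\dist(v,x)}$. Among the vertices where both colourings are defined, let $X^+$ consist of those with $\chi=\pi$ and $X^-$ of those with $\chi=-\pi$. No edge joins $X^+$ to $X^-$. Replacing $\chi$ by $-\chi$ exchanges the two sets, so it suffices to prove~\ref{it:cut} for $X=X^+$.

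We show that $S'=(S\setminus N_{r+1}(v))\cup Y$ is a transversal of $H$. Let $R$ be the set of vertices reachable from $X_{r+2}\setminus Y$ in $G[X]-Y-X_{r+1}$, and put $D=(B_{r+1}(v)\cap V(H))\cup R$. The assumption on $Y$ gives $D\subseteq B_{k-2}(v)$. Colour $D$ by $-\pi$ and the rest of $H-S'$ by $\chi$. We only need to check edges $xy$ of $H-S'$ with $x\in D$ and $y\notin D$. Here $y$ lies in $B_{k-1}(v)\setminus B_{r+1}(v)$ and not in $S$, so $y\in X^+\cup X^-$. If $y$ were in $X^+$, then it would be in $R$. Hence $y\in X^-$ and $\chi(y)=-\pi(y)\ne-\pi(x)$, as required.

Consequently, $S'\setminus U$ is a transversal of $H-U$. Every edge of $H$ meeting it belongs to $H-B_r(v)$, and it either meets $S$ or is an edge of $G[X]$ meeting $Y\setminus U$. This proves~\ref{it:cut}.

The first assertion of~\ref{it:vol} is the case $Y=X_j$ and $U=\varnothing$. By~\eqref{eq:layer} it implies $(|X_{j-1}|+2|X_j|+|X_{j+1}|)/4\ge b$. Summing over $p+2\le j\le q-1$ and over both strands gives the second assertion.
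\end{proof}

The growth rate of balls in Section~\ref{sec:critical} will be expressed through the continuous non-decreasing function $h\colon\RR\to[1,\infty)$ given by
\[
 h(t)=\begin{cases}1&\text{if }t\le1,\\ 1+\sqrt{t-1}&\text{if }1\le t\le2,\\ t&\text{if }t\ge2.\end{cases}
\]

\begin{lemma}\label{lem:h}
The function $h$ has the following properties.
\begin{enumerate}[label=\rmlabel]
\item\label{it:hsum} For finitely many $\beta_i\in[0,1]$ we have $\max\{1,\sum\beta_i\}\ge h(\sum\beta_i^2)$.
\item\label{it:hint} For $0<\theta<1$ we have
\[
 I(\theta):=\int_0^1\frac{ds}{\theta\,h\bigl(s(2-s)/\theta^2\bigr)}<1\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $b=\sum\beta_i$ and $t=\sum\beta_i^2$. Since $t\le b$, part~\ref{it:hsum} is clear unless $1<t\le b<2$. In that case convexity gives $t\le1+(b-1)^2$, which is the assertion.

For~\ref{it:hint} put $u=\sqrt{1-\theta^2}$. The substitution $y=1-s$ gives
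\[
 I(\theta)=\frac{1-u}\theta+\int_0^u\frac{dy}{\theta\,h\bigl((1-y^2)/\theta^2\bigr)}\,.
\]

Suppose first that $\theta\ge1/\sqrt2$, so that $x=u/\theta\in(0,1]$. The last denominator equals $\theta+\sqrt{u^2-y^2}$. Writing $y=uz$ and $w=\sqrt{1-z^2}$ we obtain
\[
 I(\theta)=\sqrt{1+x^2}-x^2J\,,\qquad\text{where }\ J=\int_0^1\frac{w}{1+xw}\,dz\,.
\]
As $\int_0^1w\,dz=\pi/4$ and $\int_0^1w^2\,dz=2/3$, the Cauchy--Schwarz inequality yields
\[
 \frac1J\le\frac{\pi/4+2x/3}{(\pi/4)^2}\le1.28+1.09x<1.7+0.7x\le1+\sqrt{1+x^2}\,.
\]
Therefore $x^2J>\sqrt{1+x^2}-1$, that is, $I(\theta)<1$.

Now let $\theta=\sin\xi$ with $0<\xi\le\pi/4$. For $t=(1-y^2)/\theta^2$ we have $|dy/dt|\ge\theta^2/(2u)$. Since $h(t)\ge t$ on $[1,2]$ and $h(t)=t$ beyond, we get
\begin{align*}
 I(\theta)&\le\frac{1-u}\theta+\int_0^u\frac{\theta\,dy}{1-y^2}-\frac\theta{2u}\int_1^2\Bigl(\frac1t-\frac1{h(t)}\Bigr)dt\\
 &=\tan\tfrac\xi2+\sin\xi\cdot\ln\cot\tfrac\xi2-c_0\tan\xi=:F(\xi)\,,
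\end{align*}
where $c_0=(3\ln2-2)/2=0.03972\ldots$\,. On $(0,\pi/4]$ we have
\[
 F'(\xi)=\frac1{1+\cos\xi}+\cos\xi\cdot\ln\cot\tfrac\xi2-1-\frac{c_0}{\cos^2\xi}\ge0.5+0.62-1-0.08>0\,.
\]
Hence
\[
 I(\theta)\le F(\pi/4)=\sqrt2-1+\frac{\ln(1+\sqrt2)}{\sqrt2}-c_0<0.4143+0.6233-0.0397<1\,.\qedhere
\]
\end{proof}

\section{Critical graphs}\label{sec:critical}

In this section we prove Theorem~\ref{thm:main}. Call a graph $G$ on $n\ge1$ vertices \emph{$k$-critical} if it has odd-girth at least $\ell=2k+1$, satisfies $\tau(G)\ge2n^2/\ell^2$, and
\begin{equation}\label{eq:critical}
 \tau(G-U)\le\bigl(1-|U|/n\bigr)^2\,\tau(G)\qquad\text{for all }U\subseteq V(G)\,.
\end{equation}

It suffices to show that for large $k$ all $k$-critical graphs are balanced blow-ups of $C_\ell$. Indeed, such a blow-up has $\tau=2n^2/\ell^2$, because its transversals are the sets containing a whole class. Now let $G$ have odd-girth at least $\ell$ and $\tau(G)\ge2n^2/\ell^2$. A non-empty induced subgraph $G'$ maximising $\tau(G')/|V(G')|^2$ is $k$-critical, so the maximum equals $2/\ell^2$. Hence $G$ attains the maximum and is $k$-critical itself.

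The proof has two steps. We first map a critical graph to an odd cycle of nearly the right length, and then deduce its exact structure.

\begin{proposition}\label{prop:cycle}
For sufficiently large $k$, every $k$-critical graph is homomorphic to $C_m$ for some odd $m$ with $0.999\ell\le m\le\ell$.
\end{proposition}

The argument is governed by the largest proportion $\theta^2$ of $\tau(G)$ that small balls can account for, per ball. On the one hand, the balls around a suitable vertex grow at a rate proportional to $\theta$ from the start. On the other hand, any cluster of small radius can be removed at a relative cost of $\theta^2$, so a strand that is expensive to cut contains many clusters. Unless $\theta$ is close to $1$, these two effects exhaust the graph before the radius reaches $k$.

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
Suppose that the statement fails for infinitely many $k$, and choose a counterexample $G$ for each of them. Asymptotic notation refers to $k\to\infty$ along this sequence, and all estimates are uniform in the radii involved. Write $\tau(G)=2a^2$ with $a>0$, so that $n\le\ell a$. For $U\subseteq V(G)$ put
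\[
 \iota(U)=1-\frac{\tau(G-U)}{\tau(G)}\,.
\]
By~\eqref{eq:critical} we have
\begin{equation}\label{eq:iota}
 1\ge\iota(U)\ge s(2-s)\ge s\,,\qquad\text{where }s=|U|/n\,.
\end{equation}

Let $x\in V(G)$ and $j<k$. As $B_j(x)$ induces a bipartite graph, adding $N_j(x)$ to a transversal of $G-B_j(x)$ gives a transversal of $G$. Thus
\[
 c_G(N_j(x))\ge\iota(B_j(x))\,\tau(G)\ge\frac{2a}\ell\,|B_j(x)|\,,
\]
and Lemma~\ref{lem:grow}\ref{it:grow} with $\kappa=a/\ell$ shows that
\begin{equation}\label{eq:quadratic}
 |B_r(x)|\ge\frac{ar^2}{81\ell}\qquad\text{for all }x\in V(G)\text{ and }1\le r\le k\,.
\end{equation}

Set $\rho=\lfloor\ell^{2/3}\rfloor$ and $L=\lfloor\ell^{1/3}\rfloor$, and define $\theta\in(0,1]$ by
\begin{equation}\label{eq:theta}
 \theta^2=\max_{\varnothing\ne M\subseteq V(G)}\frac1{|M|}\,\iota\Bigl(\,\bigcup_{x\in M}B_\rho(x)\Bigr)\,.
\end{equation}
Fix a set $M$ attaining the maximum and a vertex $v\in M$. Let $H$ arise from $G$ by deleting the balls $B_\rho(x)$ with $x\in M\setminus\{v\}$. Then $\tau(H)\ge(1-(|M|-1)\theta^2)\tau(G)$, while $\tau(H-B_\rho(v))=(1-|M|\theta^2)\tau(G)$. So Lemma~\ref{lem:strands}\ref{it:vol} applies with $b=\theta a$ and gives
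\begin{equation}\label{eq:start}
 |B_q(v)\setminus B_p(v)|\ge2\theta a(q-p-2)\qquad\text{for }\rho\le p\le q\le k-1\,.
\end{equation}

Put $s_r=|B_r(v)|/n$, and for $\rho\le r\le k-L-3$ put
\[
 A_r=\frac{|B_{r+L+2}(v)\setminus B_r(v)|}{2La}\,.
\]
By~\eqref{eq:start} we have $A_r\ge\theta$. The next claim provides a second lower bound.

\begin{claim}\label{cl:slab}
For $\rho\le r\le k-L-3$ there are numbers $\alpha_i\in[0,\theta]$ with $\sum\alpha_i\le A_r$ and
\[
 s_r(2-s_r)\le\sum\alpha_i^2+\frac{41L^2}{\rho^2}A_r^2\,.
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:slab}]
Apply Lemma~\ref{lem:strands} to $H=G$, $v$, and $r$. For one of the two strands $X$, the set $P=X_{r+1}\cup\dots\cup X_{r+L+2}$ has at most $A_rLa$ elements. Let $P^\circ=X_{r+2}\cup\dots\cup X_{r+L+1}$. Lemma~\ref{lem:grow}\ref{it:split} yields $Y_0\subseteq P$ with
\[
 c_{G[P]}(Y_0)\le\frac{82A_r^2L^2a^2}{\rho^2}
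\]
such that each of the components $P_1,P_2,\dots$ of $G[P]-Y_0$ lies in a ball of $G$ of radius $\rho$. Put $\alpha_i=\min\{\theta,|P_i|/(La)\}$, so that $\sum\alpha_i\le A_r$. Call $P_i$ \emph{heavy} if $\alpha_i=\theta$ and \emph{light} otherwise.

For a light component $P_i$, the widths at the $L$ layers $P_i\cap X_j$ with $r+2\le j\le r+L+1$ add up to at most $|P_i|=\alpha_iLa$. By~\eqref{eq:layer}, one of these layers, say $Y_i$, meets at most $2\alpha_i^2a^2$ edges of $G[P_i]$. For a heavy component put $Y_i=P_i\cap P^\circ$. Let $Y$ be the union of $Y_0\cap P^\circ$ and all $Y_i$ with $i\ge1$.

Every path in $G[X]$ from $X_{r+2}$ to $X_{k-1}$ has a subpath inside $P^\circ$ that visits all $L$ layers of $P^\circ$. This subpath meets $Y_0$ or stays in one component, and in both cases it meets $Y$. Cover each heavy component by one ball of radius $\rho$, and let $U$ be the union of these balls. An edge of $G[X]$ meeting $Y\setminus U$ lies in $G[P]$, and it either meets $Y_0$ or lies in a light component $P_i$ and meets $Y_i$. Dividing the inequality of Lemma~\ref{lem:strands}\ref{it:cut} by $\tau(G)=2a^2$, we therefore obtain
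\[
 \iota(B_r(v))\le\iota(U)+\sum_{P_i\text{ light}}\alpha_i^2+\frac{41L^2}{\rho^2}A_r^2\,.
\]
By~\eqref{eq:theta}, $\iota(U)$ is at most $\theta^2$ times the number of heavy components. Now the claim follows from~\eqref{eq:iota}.
\end{proof}

\begin{claim}\label{cl:theta}
We have $\theta=1-o(1)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:theta}]
Otherwise we can pass to a subsequence along which $\theta\to\theta_*<1$.

Suppose that $\theta_*=0$. For $k/2\le r\le k-L-3$, the numbers $s_r$ are bounded away from zero by~\eqref{eq:quadratic}, while Claim~\ref{cl:slab} gives $s_r\le\theta A_r+41L^2A_r^2/\rho^2$. Hence the minimum $A$ of $A_r$ over this range tends to infinity. Taking $(1-o(1))k/(2L)$ radii from this range, spaced $L+2$ apart, we get $n\ge(1-o(1))Aka$. This contradicts $n\le\ell a$.

So $0<\theta_*<1$, and the function $g(s)=\theta_*h(s(2-s)/\theta_*^2)$ is positive, continuous, and non-decreasing on $[0,1]$. We contend that
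\[
 A_r\ge g(s_r)-o(1)\qquad\text{for }\rho\le r\le k-L-3\,.
\]
This is clear if $A_r\ge g(1)$. Otherwise the last term in Claim~\ref{cl:slab} is $o(1)$, so the numbers $\beta_i=\alpha_i/\theta$ satisfy $\sum\beta_i^2\ge s_r(2-s_r)/\theta_*^2-o(1)$. Since $A_r\ge\theta\max\{1,\sum\beta_i\}$, the bound follows from Lemma~\ref{lem:h}\ref{it:hsum} and the uniform continuity of $h$.

Using $n\le\ell a$ we infer that $s_{r+L+2}-s_r\ge\frac{2L}\ell(g(s_r)-o(1))$. As $L/\ell\to0$ and $g$ is uniformly continuous and bounded away from zero, this implies
\[
 \int_{s_r}^{s_{r+L+2}}\frac{ds}{g(s)}\ge(1-o(1))\frac{2L}\ell\,.
\]
We sum over the $(1-o(1))k/L$ admissible radii of the form $r=\rho+i(L+2)$ and let $k\to\infty$. This gives $I(\theta_*)\ge1$, contrary to Lemma~\ref{lem:h}\ref{it:hint}.
\end{proof}

Since $|M|\theta^2\le1$, Claim~\ref{cl:theta} shows that $M=\{v\}$ for large $k$, and
\begin{equation}\label{eq:v}
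 \tau(G-B_\rho(v))=o(a^2)\,.
\end{equation}
Next we find a second vertex with this property, almost antipodal to $v$.

\begin{claim}\label{cl:second}
There is a vertex $v'$ with $k-o(\ell)\le\dist(v,v')\le k-1$ and $\tau(G-B_1(v'))=o(a^2)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:second}]
Apply Lemma~\ref{lem:strands} to $H=G$, $v$, and $\rho$, with $b=\theta a$. The two strands have $\ell-o(\ell)$ layers $X_j$ with $\rho+2\le j\le k-2$ altogether. The width at each of them is at least $\theta a=(1-o(1))a$, and these widths add up to at most $n\le\ell a$. Hence all but $o(\ell)$ of them are $(1+o(1))a$, and we can choose such a layer $X_j$ with $j=k-o(\ell)$.

Since $c_{G[X]}(X_j)\ge(2-o(1))a^2$, it follows from~\eqref{eq:layer} that $|X_j|=(1+o(1))a$, that $|X_{j-1}|+|X_{j+1}|=(2+o(1))a$, and that only $o(a^2)$ edges are missing between $X_j$ and $X_{j-1}\cup X_{j+1}$. So some $v'\in X_{j-1}\cup X_{j+1}$ is adjacent to all but $o(a)$ vertices of $X_j$, whence $c_{G[X]}(X_j\setminus B_1(v'))=o(a^2)$. The claim now follows from~\eqref{eq:v} and Lemma~\ref{lem:strands}\ref{it:cut} with $Y=X_j$ and $U=B_1(v')$.
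\end{proof}

Put $q=\lfloor\ell/10^4\rfloor$ and $p=\dist(v,v')-q-1$. By~\eqref{eq:start}, and by Lemma~\ref{lem:strands}\ref{it:vol} applied to $H=G$, $v'$, and $r=1$, we have
\[
 |B_q(v)|+|B_p(v')|\ge(2q+2p-o(\ell))a=(\ell-o(\ell))a\,.
\]
If some vertex $x$ lay outside $B_{2q}(v)\cup B_{k-1}(v')$, then $B_q(x)$, $B_q(v)$, and $B_p(v')$ would be pairwise disjoint. This would force $|B_q(x)|=o(\ell a)$, contrary to~\eqref{eq:quadratic}. Thus all vertices of $G-B_{2q}(v)$ lie in $B_{k-1}(v')$, and this graph has a proper colouring $\chi$ with colours $\pm1$.

Finally, put $d=k-1-2q$ and $m=2d+1=\ell-4q-2$. Define $\sigma\colon V(G)\to\ZZ/m\ZZ$ by
\[
 \sigma(x)=\begin{cases}
 (1-(-1)^j)/2&\text{if }x\in N_j(v)\text{ with }j\le2q,\\
 \chi(x)(-1)^j(j-2q)&\text{if }x\in N_j(v)\text{ with }2q<j\le k-1,\\
 \chi(x)(-1)^{k-1}d&\text{if }x\notin B_{k-1}(v).
 \end{cases}
\]
The sign $\chi(x)(-1)^j$ in the second case is constant along edges, so $\sigma$ changes by $\pm1$ along every edge inside $B_{k-1}(v)$. Every other edge is mapped to $\{d,-d\}$, and $-d\equiv d+1\pmod m$. Hence $\sigma$ is a homomorphism to $C_m$. As $m\ge0.999\ell$ for large $k$, this contradicts the choice of $G$.
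\end{proof}

It remains to treat graphs homomorphic to a long odd cycle. For these we no longer need~\eqref{eq:critical}.

\begin{proposition}\label{prop:exact}
Let $\ell\ge5000$ and $m$ be odd integers with $0.999\ell\le m\le\ell$. If a graph $G$ with $n\ge1$ vertices and odd-girth at least $\ell$ is homomorphic to $C_m$ and satisfies $\tau(G)\ge2n^2/\ell^2$, then $G$ is a balanced blow-up of $C_\ell$.
\end{proposition}

\begin{proof}
Again write $\tau(G)=2a^2$, so that $n\le\ell a$. Put $w=\ell-m$ and $W=w+2$, and note that $w$ is even. We shall unwind $G$, pick the narrowest place in a family of layerings, and use it to construct a layering with $\ell$ layers.

Fix a homomorphism $\sigma\colon V(G)\to\ZZ/m\ZZ$ to $C_m$. Let $\Gamma$ be the graph on the pairs $(x,i)\in V(G)\times\ZZ$ with $i\equiv\sigma(x)\pmod m$, in which $(x,i)$ and $(y,j)$ are adjacent if $xy\in E(G)$ and $|i-j|=1$. We call $(x,i)$ a \emph{lift} of $x$, and $x$ its \emph{projection}. Every walk in $G$ lifts uniquely once the lift of its first vertex is chosen. Put $\psi(x,i)=i$ and $T(x,i)=(x,i+m)$. A path from $z$ to $Tz$ has odd length and projects to a closed walk, so
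\begin{equation}\label{eq:deck}
 \dist_\Gamma(z,Tz)\ge\ell\qquad\text{for all }z\in V(\Gamma)\,.
\end{equation}

A \emph{height function} is a map $\phi\colon V(\Gamma)\to\ZZ$ that changes by exactly $1$ along every edge, and for which any two values of $\phi-\psi$ differ by at most $W$. Its levels $\phi^{-1}(t)$ are finite, and we denote the width at level $t$ by
\[
 \omega_t(\phi)=\tfrac14\bigl(|\phi^{-1}(t-1)|+2|\phi^{-1}(t)|+|\phi^{-1}(t+1)|\bigr)\,.
\]
Along a lift of an odd cycle of $G$ the value of $\psi$ changes by an odd, and hence non-zero, amount. Repeating the cycle gives a two-way infinite walk in $\Gamma$ on which $\phi$ takes every integer value. Thus every level projects to a transversal of $G$, and by~\eqref{eq:layer}
\begin{equation}\label{eq:level}
 2a^2\le c_\Gamma\bigl(\phi^{-1}(t)\bigr)\le2\omega_t(\phi)^2-2\bigl(|\phi^{-1}(t)|-\omega_t(\phi)\bigr)^2\,.
\end{equation}
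In particular, all widths are at least $a$.

Choose a height function $\phi$ and an integer $t$ minimising $\omega_{t-1}(\phi)+\omega_t(\phi)+\omega_{t+1}(\phi)$, which is possible because widths are multiples of $1/4$. Write the minimum as $(3+\eta)a$. The map $\psi$ is a height function whose average width is $n/m\le\ell a/m$, so $0\le\eta<1/100$. Our aim is to prove $\eta=0$.

After adding a constant to $\phi$ we may assume $t=0$. Put $A_i=\phi^{-1}(i)$. For $i\in\{-1,0,1\}$ we have $a\le\omega_i(\phi)\le(1+\eta)a$, and so $|A_i|\ge a/2$ by~\eqref{eq:level}. The vertices of $A_{-1}\cup A_1$ have degree at most $4(1+\eta)a\le5a$. By~\eqref{eq:layer} and~\eqref{eq:level}, at most $2(1+\eta)^2a^2-2a^2\le5\eta a^2$ edges are missing between $A_0$ and $A_{-1}\cup A_1$. Let $Z$ be the set of vertices in $A_{-1}\cup A_1$ adjacent to at most half of $A_0$, and let $Z'$ be its projection. Then
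\begin{equation}\label{eq:Z}
 |Z|\le20\eta a<a/2\qquad\text{and}\qquad c_G(Z')\le100\eta a^2\,.
\end{equation}
The sets $K^+=A_1\setminus Z$ and $K^-=A_{-1}\setminus Z$ are therefore non-empty. Any two vertices of $K^+\cup K^-$ have a common neighbour, so for some integer $\gamma$ the values of $\psi$ on this set lie in $\{\gamma,\gamma+2\}$.

Now define
\[
 \phi'(z)=\min\bigl\{1+\dist_\Gamma(z,K^+),\ \psi(z)-\gamma+w+1\bigr\}\,.
\]
Both terms, when finite, have the parity of $\psi(z)-\gamma+1$ and change by at most $1$ along an edge. Moreover,
\begin{equation}\label{eq:phi}
 \psi(z)-\gamma-1\le\phi'(z)\le\psi(z)-\gamma+w+1\,.
\end{equation}
So $\phi'$ is a height function. It equals $1$ on $K^+$. For $x\in K^+$ and $y\in K^-$, the common neighbour and~\eqref{eq:deck} give $\dist_\Gamma(x,Ty)\ge\ell-2$, while $\psi(Ty)-\gamma+w+1\ge\ell+1$. Hence on $TK^-$ the function $\phi'$ is even and at least $\ell-1$.

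\begin{claim}\label{cl:hom}
There is a homomorphism from $G-Z'$ to $C_\ell$ whose classes $V_0,\dots,V_{\ell-1}$ satisfy $|V_t|=|(\phi')^{-1}(t)|$ for $2W+2\le t\le\ell-2W$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:hom}]
We have $\phi(Tz)\ge\phi(z)+m-W>\phi(z)+2$ for all $z$. So every $x\in V(G)$ has a unique lift $\hat x$ with $\phi(\hat x)\ge0>\phi(T^{-1}\hat x)$. Consider an edge $xy$ of $G$, and let $z$ be the lift of $y$ adjacent to $\hat x$. If $\phi(z)<0$, then $\hat x\in A_0$ and $\hat y=Tz\in TA_{-1}$. If $\phi(T^{-1}z)\ge0$, then $\hat y=T^{-1}z\in A_0$ and $\hat x\in TA_{-1}$. In the remaining case $z=\hat y$, so $\hat x\hat y$ is an edge of $\Gamma$.

For $t\in\ZZ$ let $f(t)$ be the element of $\{1,\dots,\ell-1\}$ closest to $t$ among those of the same parity as $t$. Then $|f(t+1)-f(t)|=1$ for all $t$. Send $x\in V(G)\setminus Z'$ to $0$ if $\hat x\in A_0$, and to $f(\phi'(\hat x))$ otherwise. If neither end of an edge $xy$ is sent to $0$, then $\hat x\hat y\in E(\Gamma)$, and the images are consecutive. If $\hat x\in A_0$, then $\hat y\in K^+\cup TK^-$, and $y$ is sent to $1$ or $\ell-1$. So we have defined a homomorphism to $C_\ell$.

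If $\phi(z)\le1$, then comparing $z$ with a vertex of $K^+$ gives $\psi(z)\le\gamma+2+W$, and $\phi'(z)\le2W+1$ by~\eqref{eq:phi}. If $\phi(T^{-1}z)\ge-1$, then comparing $T^{-1}z$ with a vertex of $K^-$ gives $\psi(z)\ge\gamma+m-W$, and $\phi'(z)\ge\ell-2W+1$. Now let $2W+2\le t\le\ell-2W$. We have just seen that every $z$ with $\phi'(z)=t$ satisfies $\phi(z)\ge2$ and $\phi(T^{-1}z)\le-2$. Thus $z\notin A_0$ and $z=\hat x$ for some $x\notin Z'$. Since $f^{-1}(t)=\{t\}$, the projection maps $(\phi')^{-1}(t)$ bijectively onto $V_t$.
\end{proof}

Put $\omega'_t=(|V_{t-1}|+2|V_t|+|V_{t+1}|)/4$, with indices modulo $\ell$. Each set $V_t\cup Z'$ is a transversal of $G$. So~\eqref{eq:layer} and~\eqref{eq:Z} yield $2a^2\le2(\omega'_t)^2+100\eta a^2$, and hence
\begin{equation}\label{eq:loss}
 \omega'_t\ge(1-50\eta)a\qquad\text{for all }t\,.
\end{equation}
For the $\ell-4W-3$ indices $t$ with $2W+3\le t\le\ell-2W-1$ we have $\omega'_t=\omega_t(\phi')$. By the definition of $\eta$, any three consecutive ones among these widths add up to at least $(3+\eta)a$. We group these indices into as many consecutive triples as possible and use~\eqref{eq:loss} for all other indices, whose number $R$ is at most $4W+5$. This gives
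\[
 \ell a\ge n\ge\sum_{t=0}^{\ell-1}\omega'_t\ge(\ell-R)\Bigl(1+\frac\eta3\Bigr)a+R(1-50\eta)a=\ell a+\frac{\eta a}3(\ell-151R)\,.
\]
Since $151R\le151(4w+13)\le0.604\ell+1963<\ell$, we conclude that $\eta=0$.

Now~\eqref{eq:Z} gives $Z'=\varnothing$, and~\eqref{eq:loss} together with $n\le\ell a$ gives $\omega'_t=a$ for all $t$. Finally,
\[
 2a^2\le c_G(V_t)\le|V_t|\bigl(|V_{t-1}|+|V_{t+1}|\bigr)=2a^2-2(|V_t|-a)^2
\]
shows that every class has exactly $a$ vertices and is completely joined to its two neighbouring classes. So $G$ is a balanced blow-up of $C_\ell$.
\end{proof}

By Propositions~\ref{prop:cycle} and~\ref{prop:exact}, for large $k$ every $k$-critical graph is a balanced blow-up of $C_{2k+1}$. As explained at the beginning of this section, this proves Theorem~\ref{thm:main}.

\end{document}
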